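\documentclass[onecolumn,english]{IEEEtran}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{tikz}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\sy}{\mathsf y}
\newcommand{\sz}{\mathsf z}
\newcommand{\idle}{\mathsf o}
\newcommand{\er}{\mathsf e}
\newcommand{\eps}{\varepsilon}

\title{Sub-optimality of Every Finite-Letter Extension of Marton's Inner Bound for a Single Broadcast Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Liu and Liu recently showed that Marton's inner bound can be improved by applying it to two uses of a broadcast channel. This leaves open the possibility that, for each channel, some finite number of uses is enough. We rule this out. We give one channel, with five inputs, three outputs per receiver and rational transition probabilities, whose capacity region strictly contains the $k$-letter Marton region for every $k$. We determine a corner of its capacity region and a tangent at that corner, and we show that the $k$-letter region misses the slope of this tangent by an amount between $\Omega(1/k)$ and $O((\log k)/k)$. The proof is analytic and can be checked by hand.
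\end{abstract}

\section{Introduction}

In a two-receiver discrete memoryless broadcast channel $(T_{YZ|X},\cX,\cY,\cZ)$, shown in Figure~\ref{fig:bc}, one encoder holds three independent messages. Receiver $Y$ must recover $(M_0,M_1)$, and receiver $Z$ must recover $(M_0,M_2)$. Cover~\cite{cover} introduced the model in 1972, and its capacity region $\cC(T)$ is still not known in general. Operational definitions are given in \cite[Chapters 5, 8]{egk}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[box/.style={draw,minimum width=2cm,minimum height=0.9cm}]
\node (m) at (-0.6,0) {$M_0,M_1,M_2$};
\node[box] (enc) at (2.3,0) {Encoder};
\node[draw,minimum width=1.8cm,minimum height=2.3cm] (ch) at (5.4,0) {$T_{YZ|X}^{\otimes n}$};
\node[box] (dy) at (8.5,0.7) {Decoder $Y$};
\node[box] (dz) at (8.5,-0.7) {Decoder $Z$};
\node (oy) at (11.2,0.7) {$\hat M_0,\hat M_1$};
\node (oz) at (11.2,-0.7) {$\hat M_0,\hat M_2$};
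\draw[->,thick] (m)--(enc);
\draw[->,thick] (enc)--node[above]{$X^n$}(ch);
\draw[->,thick] (6.3,0.7)--node[above]{$Y^n$}(dy);
\draw[->,thick] (6.3,-0.7)--node[above]{$Z^n$}(dz);
\draw[->,thick] (dy)--(oy);
\draw[->,thick] (dz)--(oz);
\end{tikzpicture}
\caption{A code for the two-receiver broadcast channel.}
\label{fig:bc}
\end{figure}

The standard achievable region is due to Marton.

\begin{theorem}[Marton's inner bound, \cite{marton}; see also {\cite[Chapter 8]{egk}}]
\label{thm:marton}
Let $\cM(T)$ be the set of non-negative triples $(R_0,R_1,R_2)$ for which there are finite-valued random variables $(U,V,W)\to X\to(Y,Z)$ with
\begin{subequations}
\begin{align}
R_0&\le\min\{I(W;Y),I(W;Z)\},\\
R_0+R_1&\le I(U,W;Y),\label{eq:m2}\\
R_0+R_2&\le I(V,W;Z),\\
R_0+R_1+R_2&\le\min\{I(W;Y),I(W;Z)\}+I(U;Y|W)+I(V;Z|W)-I(U;V|W).\label{eq:m4}
\end{align}
\end{subequations}
Then $\cM(T)\subseteq\cC(T)$.
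\end{theorem}

Treating $k$ channel uses as one gives the \emph{$k$-letter Marton region} $\cM_k(T):=\frac1k\cM(T^{\otimes k})$. The closure of $\bigcup_k\cM_k(T)$ is the capacity region. By the cardinality bounds of Gohari and Anantharam~\cite{ga}, each $\cM_k(T)$ is described by a finite-dimensional optimization. The question is how large $k$ has to be.

For a long time the evidence pointed to $k=1$. The one-letter region is the capacity region of more capable channels~\cite{elgamal79}, semi-deterministic channels~\cite{marton,gp} and vector Gaussian channels~\cite{wss,gn14}, and of several classes of product channels~\cite{ggny} and sum channels~\cite{gln}. Meanwhile, multiletter gains were found in neighbouring problems: by Nair, Xia and Yazdanpanah~\cite{nxy} for the Han--Kobayashi region, and by Nair and Yazdanpanah~\cite{ny} for superposition coding with three receivers.

Huang, Liu and Liu~\cite{hll} have now shown that $k=1$ is not always enough. By a computer search, certified with interval arithmetic, they found a ternary channel with a two-letter gain under a fixed input distribution. They then removed the input constraint by enlarging the channel; their explicit instance has $3\cdot2^{2{,}000{,}000}$ inputs. This separates the first level of the hierarchy from the second, but it does not show that the hierarchy continues. Even a sequence of examples, one for each $k$, would be compatible with every individual channel having a finite-letter capacity formula of Marton's form. Sequences of that kind are known for the quantum and private capacities~\cite{cubitt,es}, with channels that depend on $k$.

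\subsection*{Our Contributions}

We show that the hierarchy need not stop, even for one fixed small channel. Theorem~\ref{thm:main} gives a channel $T$ with $|\cX|=5$ and $|\cY|=|\cZ|=3$ such that
\[
\cM_k(T)\subsetneq\cC(T)\qquad\text{for every }k\ge1 .
\]
To our knowledge no such channel was known. In each use of $T$, the sender addresses one bit to receiver $Y$, addresses one bit to receiver $Z$, or stays idle. An addressed receiver sees the bit through an erasure channel with erasure probability $7/20$. A receiver that is not addressed sees a fair coin toss.

The separation is quantitative. We find a corner $(R_1^*,R_2^*)$ of the private-message capacity region. Starting from this corner, the supremal gain in $R_2$ per unit of $R_1$ given up is an explicit constant $\lambda^*=1.18857\ldots$. Within $\cM_k(T)$ this exchange rate is at most $\lambda^*-1/(150k)$, and for large $k$ it is at least $\lambda^*-6(1+\log k)/k$.

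Changing only the erasure probability gives a statement about the sum-rate (Theorem~\ref{thm:sum}). For every $K$ there is a channel on the same alphabets whose first $K$ normalized Marton sum-rates are all equal and are all below the sum-capacity. Hence no fixed number of comparisons between levels can certify the optimality of Marton's bound, even on these alphabets.

The two halves of the proof are as follows. The corner is achieved by randomized time division, in which $W$ tells both receivers who is being addressed. We take one bit out of $W$, repeat it over $n$ letters, and give each receiver a private copy of it. The two copies are allowed to disagree with exponentially small probability, and the sender idles when they do. Each disagreement brings a gain proportional to $n$ and an overhead of order $\log n$, so an arbitrarily small gain per letter can be collected by a long enough block. In the converse we show that, for every choice of auxiliaries, the overhead is at least a constant per block. Consequently, $k$ letters cannot collect a gain per letter that is much smaller than $1/k$.

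Section~\ref{sec:tools} states the two tools, neither of which depends on the particular channel. Section~\ref{sec:main} applies them. The remaining proofs are in the appendices.

\subsection*{Notation and preliminaries}

Logarithms are natural, $h_2$ is the binary entropy function, and $\bar\alpha=1-\alpha$. It is enough to separate the regions at $R_0=0$. For $\lambda\ge1$, put
\[
S_k(\lambda):=\sup_{(0,R_1,R_2)\in\cM_k(T)}(\lambda R_1+R_2),
\qquad
S_\infty(\lambda):=\sup_{(0,R_1,R_2)\in\cC(T)}(\lambda R_1+R_2).
\]
Product distributions give $S_k\ge S_1$, and Theorem~\ref{thm:marton} gives $S_k\le S_\infty$. For a code of length $k$, take $U=M_1$, $V=M_2$ and $W$ constant. Fano's inequality then yields
\begin{equation}
S_\infty(\lambda)=\sup_kS_k(\lambda).
\label{eq:reg}
\end{equation}

For $\alpha\in[0,1]$, define
\begin{equation}
L_{\lambda,\alpha}(P_{WUVX}):=(\lambda-\alpha)I(W;Y)+\alpha I(W;Z)+\lambda I(U;Y|W)+I(V;Z|W)-I(U;V|W).
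\label{eq:L}
\end{equation}
Adding $\lambda-1$ times \eqref{eq:m2} to \eqref{eq:m4} shows that every rate pair permitted by $P_{WUVX}$ satisfies $\lambda R_1+R_2\le L_{\lambda,\alpha}(P_{WUVX})$. In the other direction, if $I(W;Y)=I(W;Z)$, then
\begin{equation}
R_1=I(U,W;Y),\qquad R_2=I(V;Z|W)-I(U;V|W)
\label{eq:pair}
\end{equation}
gives a point $(0,R_1,R_2)$ of $\cM(T)$, provided that $R_2\ge0$.

\section{Main Techniques}
\label{sec:tools}

We need an upper bound that is valid for the $k$-letter region but false for the capacity region. We also need a coding scheme that crosses this bound once its block is long enough. This section provides one tool for each purpose.

\subsection{From a one-letter slack to a $k$-letter slack}

Let $a,b:\cX\to\mathbb R$. For an input distribution $\pi$, define
\begin{equation}
\delta_1(\pi):=\E_\pi a(X)-I(X;Y)+I(X;Z),
\qquad
\delta_2(\pi):=\E_\pi b(X)-I(X;Z)+I(X;Y).
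\label{eq:delta}
\end{equation}
Write $\delta_1(X|V):=\sum_vP(v)\,\delta_1(P_{X|V=v})$, and similarly for $\delta_2$. Given also $c:\cX\to[0,\infty)$, we call $(a,b,c)$ a \emph{certificate} for $T$ if $\delta_1(\pi)\ge0$ and $\delta_2(\pi)\ge0$ for every $\pi$, and
\begin{equation}
\delta_1(X|V)+\delta_2(X|U)+I(U;V|Y)\ \ge\ \E\,c(X)
\qquad\text{whenever }(U,V)\to X\to(Y,Z).
\label{eq:cert}
\end{equation}
These conditions involve only one use of the channel.

\begin{theorem}[Last-letter bound]
\label{thm:last}
Let $(a,b,c)$ be a certificate for $T$. Let $\lambda\ge1$ and $\alpha\in[0,\frac12]$, let $Q_Y,Q_Z$ be output distributions with full support, and put
\begin{equation}
s(x):=(\lambda-\alpha)D\bigl(T_Y(\cdot|x)\|Q_Y\bigr)+\alpha D\bigl(T_Z(\cdot|x)\|Q_Z\bigr)+\alpha a(x)+\bar\alpha b(x).
\label{eq:s}
\end{equation}
Then, for every $k\ge1$,
\begin{equation}
S_k(\lambda)\le\max_{x\in\cX}\Bigl\{s(x)-\frac{\alpha\,c(x)}{k}\Bigr\}.
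\label{eq:last}
\end{equation}
\end{theorem}

Appendix~\ref{app:last} contains the proof. With $c=0$, \eqref{eq:last} is a Lagrangian form of the outer bounds of \cite{neg,nair11}. The new feature is the term $\alpha c(x)/k$. The usual single-letterization discards $I(U;V|W,Y^k)$ together with two non-negative terms per letter. At the last letter, all three discarded quantities are conditioned on the same variable $(W,Y^{k-1})$, so \eqref{eq:cert} applies to their sum. Any letter can be placed last, and we thus recover one letter's worth of slack per block.

\subsection{Softening a common bit}

Suppose that a uniform bit is moved from $W$ into both $U$ and $V$. The penalty $I(U;V|W)$ then grows by $\log2$. If each receiver can decode the bit, then each of $I(U;Y|W)$ and $I(V;Z|W)$ also grows by $\log 2$, while $I(W;Y)$ and $I(W;Z)$ drop by $\log2$. The sum-rate is unchanged. Decoding errors make the move slightly harmful. On the other hand, letting the two copies of the bit disagree occasionally lowers the penalty. The next lemma compares these two effects when the bit is repeated $n$ times over a Z-channel. The variables $A$ and $1-B$ are the two copies.

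\begin{lemma}[Softened bit]
\label{lem:soft}
Let $\kappa>0$ and $n\ge1$, and suppose that $\mu:=\frac n2e^{-n\kappa}<1$. Let $(A,B)$ take the values $(1,0)$, $(0,1)$, $(0,0)$ with probabilities $\frac{1-\mu}2$, $\frac{1-\mu}2$, $\mu$. Let $N$ be binary with $P(N=1|B=0)=0$ and $P(N=0|B=1)=e^{-n\kappa}$. Then
\begin{equation}
I(B;N)-I(A;B)\ \ge\ \mu\Bigl(n\kappa-\log n-\kappa-\frac{1+\log2}{n}\Bigr).
\label{eq:soft}
\end{equation}
\end{lemma}

Appendix~\ref{app:soft} contains the proof. Each disagreement therefore earns $\kappa$ per letter, less an overhead of about $\log n$ per block. In the channel below, the same constant $\kappa$ appears in a certificate, so the two tools have the same threshold.

\section{Sub-optimality of Every Finite-Letter Marton Bound}
\label{sec:main}

\subsection{A Five-Input Channel}

Fix $\eps\in[\frac13,\frac7{20}]$. Let $\cX=\{\sy_0,\sy_1,\sz_0,\sz_1,\idle\}$ and $\cY=\cZ=\{0,1,\er\}$. With rows and columns in these orders, the channel $T_\eps$ has the marginals
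\begin{equation}
T_Y=\begin{pmatrix}
1-\eps&0&\eps\\ 0&1-\eps&\eps\\ 1/2&1/2&0\\ 1/2&1/2&0\\ 1/2&1/2&0
\end{pmatrix},
\qquad
T_Z=\begin{pmatrix}
1/2&1/2&0\\ 1/2&1/2&0\\ 1-\eps&0&\eps\\ 0&1-\eps&\eps\\ 1/2&1/2&0
\end{pmatrix}.
\label{eq:channel}
\end{equation}
The two outputs are conditionally independent given the input. The inputs $\sy_i$ address receiver $Y$, the inputs $\sz_i$ address receiver $Z$, and $\idle$ is the idle input. An erasure proves to a receiver that it was addressed.

Put $P_0=(\frac12,\frac12,0)$, $P_1=(\frac{1-\eps}2,\frac{1-\eps}2,\eps)$ and $Q=\frac12(P_0+P_1)$. Define
\begin{equation}
\begin{aligned}
\kappa&:=-\log(1-\eps), & h&:=(1-\eps)\log2,\\
d&:=-\log(1-\eps/2), & g&:=\log2+(1-\eps)\log(1-\eps)+\eps\log(1-\eps/2).
\end{aligned}
\label{eq:const}
\end{equation}
Direct calculation gives
\begin{equation}
D\bigl(T_Y(\cdot|x)\|Q\bigr)=
\begin{cases}d+g,&x\in\{\sy_0,\sy_1\},\\ d,&\text{otherwise},\end{cases}
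\label{eq:div}
\end{equation}
and symmetrically for $Z$. On $[\frac13,\frac7{20}]$, the constant $\kappa$ increases with $\eps$, while $h$ and $g$ decrease. Their values at the endpoints, rounded to six decimals, are
\begin{equation}
\begin{array}{c|cccc}
\eps&\kappa&h&g&\kappa-(h+g)/2\\ \hline
1/3&0.405465&0.462098&0.362063&-0.006616\\
7/20&0.430783&0.450546&0.345808&\phantom{-}0.032606
\end{array}
\label{eq:table}
\end{equation}
In particular, $0<g<\kappa<h$ throughout.

Consider randomized time division. Let $W$ be uniform on $\{\sy,\sz\}$ and let $U,V$ be uniform bits, all independent. Send $X=\sy_U$ if $W=\sy$, and $X=\sz_V$ if $W=\sz$. Both outputs have distribution $Q$, and \eqref{eq:pair} gives the rates
\begin{equation}
R_1^*:=d+\frac g2,\qquad R_2^*:=\frac h2 .
\label{eq:corner}
\end{equation}
Write $S^*(\lambda):=\lambda R_1^*+R_2^*$, so that $S_k(\lambda)\ge S^*(\lambda)$ for all $k$. For $\lambda\in[1,h/g]$, define
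\begin{equation}
\alpha(\lambda):=\frac{h-\lambda g}{2(h-g)}\in\Bigl[0,\frac12\Bigr],
\qquad
\Gamma(\lambda):=\kappa-\frac{h+\lambda g}2=\frac g2(\lambda^*-\lambda),
\qquad
\lambda^*:=\frac{2\kappa-h}{g}.
\label{eq:Gamma}
\end{equation}
The quantity $\Gamma(\lambda)$ is the net value of an idle letter: it can earn $\kappa$, and it forgoes the weighted rate $(h+\lambda g)/2$.

\subsection{An Upper Bound for $k$ Letters}

\begin{proposition}
\label{prop:cert}
The following functions form a certificate for $T_\eps$:
\[
\begin{array}{c|ccc}
x&\sy_0,\sy_1&\sz_0,\sz_1&\idle\\ \hline
a(x)&h&0&\kappa\\
b(x)&0&h&\kappa\\
c(x)&0&0&1/160
\end{array}
\]
\end{proposition}

Appendix~\ref{app:cert} contains the proof. The reason that $c(\idle)$ can be positive is the following. If $\delta_1$ and $\delta_2$ are small, then $U$ nearly determines whether $Y$ is addressed, and $V$ nearly determines whether $Z$ is addressed. Moreover, both events must be more likely than idling. The two events exclude each other, yet both remain possible after an unerased output. Hence $U$ and $V$ are dependent given $Y$.

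Apply Theorem~\ref{thm:last} with $Q_Y=Q_Z=Q$. By \eqref{eq:div},
\[
s(\sy_i)=\lambda d+(\lambda-\alpha)g+\alpha h,\qquad
s(\sz_i)=\lambda d+\alpha g+\bar\alpha h,\qquad
s(\idle)=\lambda d+\kappa .
\]
For $\alpha=\alpha(\lambda)$, the first two values equal $S^*(\lambda)$ and the third equals $S^*(\lambda)+\Gamma(\lambda)$. Therefore, for every $k\ge1$ and $\lambda\in[1,h/g]$,
\begin{equation}
\Gamma(\lambda)\le\frac{\alpha(\lambda)}{160\,k}
\quad\Longrightarrow\quad
S_k(\lambda)=S^*(\lambda).
\label{eq:upper}
\end{equation}

\subsection{A Lower Bound for $n$ Letters}

\begin{proposition}
\label{prop:lower}
Let $\lambda\in[1,h/g]$, and let $n$ be a positive integer with $n\Gamma(\lambda)\ge1+\log n$. Then
\begin{equation}
S_n(\lambda)\ \ge\ S^*(\lambda)+\frac12\Bigl(\frac{1-\eps}2\Bigr)^n .
\label{eq:lower}
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:table}, $\Gamma(\lambda)<0.033$, so $n\ge30$. Put
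\[
\theta:=2^{1-n},\qquad \mu:=\frac n2e^{-n\kappa}\le15\Bigl(\frac23\Bigr)^{30}<10^{-4}.
\]
Let $\Sigma$ be uniform on $\{\sy,\sz\}^n$, let $F^n$ and $G^n$ be uniform on $\{0,1\}^n$, and let $(A,B)$ be as in Lemma~\ref{lem:soft}. These four objects are independent. Define a distribution for $T_\eps^{\otimes n}$ as follows.
\begin{itemize}
\item If $\Sigma$ is not a constant word, take $W=\Sigma$, $U=F^n$ and $V=G^n$. Send $X_i=\sy_{F_i}$ when $\Sigma_i=\sy$, and $X_i=\sz_{G_i}$ when $\Sigma_i=\sz$.
\item If $\Sigma$ is a constant word, which has probability $\theta$, take $W=\star$, $U=(A,F^n)$ and $V=(B,G^n)$. At every position $i$, send $\sy_{F_i}$ if $A=1$, send $\sz_{G_i}$ if $B=1$, and send $\idle$ if $A=B=0$.
\end{itemize}
The construction is symmetric in the two receivers, so $I(W;Y^n)=I(W;Z^n)$. Each letter addresses a given receiver with probability $(1-\theta\mu)/2$. We now evaluate the two rates in \eqref{eq:pair}.

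The pair $(U,W)$ determines which letters address $Y$ and which bits they carry. It therefore determines the distribution $T_Y^{\otimes n}(\cdot|X^n)$, and \eqref{eq:div} gives
\[
I(U,W;Y^n)=I(X^n;Y^n)=nd+ng\,\frac{1-\theta\mu}2-D(P_{Y^n}\|Q^{\otimes n}).
\]
Compared with $n$ independent rounds of time division, probability $\theta\mu/2$ has moved from ``all letters address $Y$'' to ``no letter addresses $Y$''. Hence
\[
P_{Y^n}=Q^{\otimes n}+\frac{\theta\mu}2\bigl(P_0^{\otimes n}-P_1^{\otimes n}\bigr).
\]
Pointwise, $|P_0^{\otimes n}-P_1^{\otimes n}|\le P_0^{\otimes n}+P_1^{\otimes n}\le2^nQ^{\otimes n}$. Bounding relative entropy by the $\chi^2$-divergence, we obtain
\[
D(P_{Y^n}\|Q^{\otimes n})\le\Bigl(\frac{\theta\mu}2\Bigr)^2\cdot2^{n+1}=\theta\mu^2 .
\]
Thus
\begin{equation}
I(U,W;Y^n)\ \ge\ nR_1^*-\theta\mu\Bigl(\frac{ng}2+\mu\Bigr).
\label{eq:r1}
\end{equation}

For the second rate, each letter addressed to $Z$ delivers $h$ nats about $G^n$ once the addressing is known. Let $N$ indicate that $Z^n$ contains an erasure. Given $W=\star$, the pair $(B,N)$ has the distribution in Lemma~\ref{lem:soft}. If $N=1$ then $B=1$, and if $N=0$ then $Z^n$ is uniform on $\{0,1\}^n$ for either value of $B$. So $N$ is a sufficient statistic for $B$. With $I(B;N)$ evaluated given $W=\star$, the chain rule gives
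\[
I(V;Z^n|W)=nh\,\frac{1-\theta\mu}2+\theta I(B;N),
\qquad
I(U;V|W)=\theta I(A;B).
\]
By Lemma~\ref{lem:soft},
\begin{equation}
I(V;Z^n|W)-I(U;V|W)\ \ge\ nR_2^*+\theta\mu\Bigl(n\kappa-\frac{nh}2-\log n-\kappa-\frac{1+\log2}n\Bigr).
\label{eq:r2}
\end{equation}
The right-hand side is positive, because $n\kappa-nh/2\ge n\Gamma(\lambda)\ge1+\log n$ and $\kappa+(1+\log2)/n<0.49$. So \eqref{eq:pair} applies, and \eqref{eq:r1} and \eqref{eq:r2} give
\[
nS_n(\lambda)\ \ge\ nS^*(\lambda)+\theta\mu\Bigl(n\Gamma(\lambda)-\log n-\kappa-\frac{1+\log2}n-\lambda\mu\Bigr).
\]
Since $\lambda\le h/g<2$, the bracket exceeds $1-0.49-0.0002>\frac12$. Finally, $\theta\mu/n=((1-\eps)/2)^n$.
\end{proof}

\subsection{One Channel for All $k$}

\begin{theorem}[Sub-optimality of every finite-letter bound]
\label{thm:main}
Let $T=T_{7/20}$. Then $\lambda^*=1.18857\ldots$ and $h/g=1.30287\ldots$, and the following hold for every $k\ge1$ and $\lambda\in[1,h/g]$:
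\begin{enumerate}
\item[(i)] $S_\infty(\lambda)=S^*(\lambda)$ if and only if $\lambda\ge\lambda^*$;
\item[(ii)] $S_k(\lambda)=S^*(\lambda)$ if $\lambda\ge\lambda^*-\dfrac1{150\,k}$;
\item[(iii)] $S_k(\lambda)>S^*(\lambda)$ if $\lambda\le\lambda^*-\dfrac{6(1+\log k)}k$.
\end{enumerate}
Consequently, for every $K\ge1$, the closed convex hull of $\cM_1(T)\cup\dots\cup\cM_K(T)$ is strictly contained in $\cC(T)$.
\end{theorem}

\begin{proof}
If $\lambda\ge\lambda^*$, then $\Gamma(\lambda)\le0$, so \eqref{eq:upper} applies for every $k$, and \eqref{eq:reg} gives $S_\infty(\lambda)=S^*(\lambda)$. If $\lambda<\lambda^*$, then $\Gamma(\lambda)>0$, and Proposition~\ref{prop:lower} applies for all large $n$. This proves (i), and also (ii) for $\lambda\ge\lambda^*$.

Suppose that $\lambda^*-1/(150k)\le\lambda<\lambda^*$. By \eqref{eq:table}, $\alpha(\lambda)\ge\alpha(\lambda^*)=(h-\kappa)/(h-g)>0.188$. Hence
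\[
\Gamma(\lambda)\le\frac{g}{300\,k}<\frac{0.00116}k<\frac{0.188}{160\,k}<\frac{\alpha(\lambda)}{160\,k},
\]
and \eqref{eq:upper} completes the proof of (ii). Under the hypothesis of (iii), we have $k\Gamma(\lambda)\ge3g(1+\log k)>1+\log k$, so Proposition~\ref{prop:lower} applies with $n=k$.

For the last statement, take $\lambda=\lambda^*-1/(150K)$. Setting $R_0$ to zero preserves membership in $\cM_k(T)$. So by (ii), the inequality $\lambda R_1+R_2\le S^*(\lambda)$ holds on $\cM_k(T)$ for every $k\le K$, and hence on the closed convex hull of these regions. By (i), it fails somewhere on $\cC(T)$.
\end{proof}

By (i), the point $(R_1^*,R_2^*)$ maximizes $\lambda R_1+R_2$ over the private-message capacity region for a whole interval of weights, whose left endpoint is $\lambda^*$. It is therefore a corner of that region, and the tangent on the side $R_1<R_1^*$ has slope $-\lambda^*$. Every finite-letter Marton region has the same corner, but none has the same tangent.

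The same two estimates give the result on sum-rates.

\begin{theorem}[Sum-rate on fixed alphabets]
\label{thm:sum}
For every $K\ge1$ there is a rational $\eps\in(\frac13,\frac7{20})$ such that the channel $T_\eps$ satisfies
\[
S_1(1)=S_2(1)=\dots=S_K(1)<S_\infty(1).
\]
\end{theorem}

\begin{proof}
The quantity $\Gamma(1)=\kappa-(h+g)/2$ is continuous in $\eps$, and by \eqref{eq:table} it changes sign on $[\frac13,\frac7{20}]$. Choose a rational $\eps$ in the interior with $0<\Gamma(1)<1/(320K)$. Since $\alpha(1)=\frac12$, \eqref{eq:upper} gives $S_k(1)=S^*(1)$ for all $k\le K$. Proposition~\ref{prop:lower} gives $S_n(1)>S^*(1)$ for all large $n$.
\end{proof}

\begin{remark}
For fixed $k$, the value $S_k(1)$ is continuous in the channel. Indeed, the channel enters only through entropies of the outputs, and these are uniformly continuous whatever the auxiliaries are. So for each $K$, the strict inequality $\max_{k\le K}S_k(1)<S_\infty(1)$ holds on a nonempty open set of channels with these alphabets. That set includes channels whose transition probabilities are all positive.
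\end{remark}

\subsection{Numerical Example}

For $\eps=7/20$, the corner is $(R_1^*,R_2^*)\approx(0.365276,\,0.225273)$ nats. Given $K$, take
\[
\lambda=\lambda^*-\frac1{150K},\qquad n=\bigl\lceil10^4K(1+\log K)\bigr\rceil .
\]
Then $n\Gamma(\lambda)=ng/(300K)\ge11.5\,(1+\log K)$, while $1+\log n\le10.3+2\log K$. Therefore
\[
S_n(\lambda)-\max_{k\le K}S_k(\lambda)\ \ge\ \frac12\Bigl(\frac{13}{40}\Bigr)^n>0 .
\]
Thus $O(K\log K)$ letters always suffice to leave the convex hull of the first $K$ regions. The gap in rate that we obtain is exponentially small in $n$, although the gap in slope is at least $1/(150K)$. We have not optimized the constants.

\section{Concluding Remarks}

For the five-input channel $T_{7/20}$, the regularization in Marton's bound cannot be truncated at any level. A one-letter converse gives the exact tangent to the capacity region at a corner, and Marton's scheme reaches this tangent only in the limit of infinitely many letters. The last-letter bound uses little that is special to the broadcast channel. It may help to separate the levels of other multiletter inner bounds whose converses rest on the same telescoping identity.

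Our results leave several questions open. In Theorem~\ref{thm:main} the separating weight $\lambda$ depends on $K$, and in Theorem~\ref{thm:sum} the channel does. We do not know whether the sum-capacity of one fixed channel can exceed all of its finite-letter Marton sum-rates. We have not determined the whole capacity region of $T_{7/20}$, nor excluded a finite formula for it of a different form. Finally, the question raised in \cite{hll} of whether Marton's bound is tight for binary inputs is not settled here.

\section{Bibliographic Remarks}

The closest earlier work is \cite{hll}, which first proved that Marton's bound can be sub-optimal. We use neither its numerical example nor its constraint-removal construction. The functional \eqref{eq:L} is the standard description of the supporting hyperplanes of Marton's region; see \cite{ggny,gln}. Inequalities \eqref{eq:A1} and \eqref{eq:A2} below, without the term $\Delta_0$, are those behind the outer bounds of Nair and El Gamal~\cite{neg} and Nair~\cite{nair11}. The identity \eqref{eq:tele} is a form of the Csisz\'ar sum identity~\cite{ck}. Randomized time division is studied in \cite{hp,gjnw}, and the three-point support in Lemma~\ref{lem:soft} is that of the Blackwell channel \cite[Chapter 8]{egk}.

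Our channel resembles a sum of two one-sided channels. In a true sum channel each receiver sees which component is in use, and Gohari, Liu and Nair~\cite{gln} show that the component index can then be placed in $W$ without loss. In $T_\eps$ the index is seen only through noise, and our gain comes from taking part of it out of $W$. The use of repetition codes to move a single-letter threshold has a well-known counterpart for the quantum capacity, due to DiVincenzo, Shor and Smolin~\cite{dss}.

\appendices

\section{Proof of Theorem~\ref{thm:last}}
\label{app:last}

\begin{proof}
Fix a distribution $P$ with $(W,U,V)\to X^k\to(Y^k,Z^k)$, and put
\begin{align*}
J&:=I(U;Y^k|W)+I(V;Z^k|W)-I(U;V|W),\\
\Delta_0&:=I(U;V|W,Y^k),\\
\Delta_1&:=\textstyle\sum_i\E\,a(X_i)-I(X^k;Y^k|V,W)+I(X^k;Z^k|V,W),\\
\Delta_2&:=\textstyle\sum_i\E\,b(X_i)-I(X^k;Z^k|U,W)+I(X^k;Y^k|U,W).
\end{align*}
Expanding $I(U;V,Y^k|W)$ in two ways gives
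\[
I(U;Y^k|W)-I(U;V|W)=I(U;Y^k|V,W)-\Delta_0\le I(X^k;Y^k|V,W)-\Delta_0 .
\]
Also, $I(V,W;Z^k)=I(X^k;Z^k)-I(X^k;Z^k|V,W)$. Hence
\begin{equation}
I(W;Z^k)+J\le I(X^k;Z^k)+\sum_i\E\,a(X_i)-\Delta_1-\Delta_0 .
\label{eq:A1}
\end{equation}
Exchanging the roles of the receivers and dropping $I(U;V|W,Z^k)\ge0$, we get
\begin{equation}
I(W;Y^k)+J\le I(X^k;Y^k)+\sum_i\E\,b(X_i)-\Delta_2 .
\label{eq:A2}
\end{equation}

Next we bound the three slack terms from below. Let $O_i:=(Y^{i-1},Z_{i+1}^k)$, and let $\Omega$ be either $(V,W)$ or $(U,W)$. Since the channel is memoryless, $(W,U,V,O_i,X^k)\to X_i\to(Y_i,Z_i)$ is a Markov chain. Therefore
\begin{align}
I(X^k;Y^k|\Omega)-I(X^k;Z^k|\Omega)
&=\sum_{i=1}^k\bigl[I(X^k;Y^i,Z_{i+1}^k|\Omega)-I(X^k;Y^{i-1},Z_i^k|\Omega)\bigr]\nonumber\\
&=\sum_{i=1}^k\bigl[I(X_i;Y_i|\Omega,O_i)-I(X_i;Z_i|\Omega,O_i)\bigr].
\label{eq:tele}
\end{align}
It follows that
\[
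\Delta_1=\sum_{i=1}^k\delta_1(X_i|V,W,O_i),\qquad
\Delta_2=\sum_{i=1}^k\delta_2(X_i|U,W,O_i).
\]
All summands are non-negative. Keep only those with $i=k$, and note that $O_k=Y^{k-1}$. Then
\[
\Delta_0+\Delta_1+\Delta_2\ \ge\ I(U;V|W,Y^{k-1},Y_k)+\delta_1(X_k|V,W,Y^{k-1})+\delta_2(X_k|U,W,Y^{k-1}).
\]
Given any value of $(W,Y^{k-1})$, the chain $(U,V)\to X_k\to(Y_k,Z_k)$ holds with channel $T$. Applying \eqref{eq:cert} conditionally and averaging shows that the right-hand side is at least $\E\,c(X_k)$. The definitions of $\Delta_0,\Delta_1,\Delta_2$ do not depend on the order of the letters, so the same bound holds with any $X_i$ in place of $X_k$. Averaging over $i$ gives
\begin{equation}
\Delta_0+\Delta_1+\Delta_2\ \ge\ \frac1k\sum_{i=1}^k\E\,c(X_i).
\label{eq:slack}
\end{equation}

By \eqref{eq:L},
\[
L_{\lambda,\alpha}(P)=(\lambda-1)I(U,W;Y^k)+\alpha\bigl[I(W;Z^k)+J\bigr]+\bar\alpha\bigl[I(W;Y^k)+J\bigr].
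\]
We have $I(U,W;Y^k)\le I(X^k;Y^k)\le\sum_i\E\,D(T_Y(\cdot|X_i)\|Q_Y)$, and likewise $I(X^k;Z^k)\le\sum_i\E\,D(T_Z(\cdot|X_i)\|Q_Z)$. Insert these bounds together with \eqref{eq:A1} and \eqref{eq:A2}. Since $\bar\alpha\ge\alpha$ and $\Delta_2\ge0$, \eqref{eq:slack} yields
\[
L_{\lambda,\alpha}(P)\le\sum_{i=1}^k\E\,s(X_i)-\alpha(\Delta_0+\Delta_1+\Delta_2)
\le\sum_{i=1}^k\E\Bigl[s(X_i)-\frac{\alpha\,c(X_i)}k\Bigr].
\]
Dividing by $k$ and taking the supremum over $P$ proves \eqref{eq:last}.
\end{proof}

\section{Proof of Lemma~\ref{lem:soft}}
\label{app:soft}

\begin{proof}
We have $I(B;N)-I(A;B)=H(B|A)-H(B|N)$. In the first entropy, keep only the outcome $(A,B)=(0,0)$. Since $P(A=0)\ge\frac12$,
\[
H(B|A)\ge\mu\log\frac{P(A=0)}\mu\ge\mu\log\frac1{2\mu}=\mu(n\kappa-\log n).
\]
For the second entropy, let $p=P(B=1,N=0)$ and $q=P(B=0)$. Since $N=1$ forces $B=1$,
\[
H(B|N)=p\log\frac{p+q}p+q\log\frac{p+q}q\le p\Bigl(\log\frac1p+1\Bigr).
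\]
The last expression is increasing in $p$ on $(0,1]$, and $p\le\frac12e^{-n\kappa}=\mu/n$. Hence $H(B|N)\le\frac\mu n(n\kappa+\log2+1)$. Subtracting gives \eqref{eq:soft}.
\end{proof}

\section{Proof of Proposition~\ref{prop:cert}}
\label{app:cert}

For an input $X$ to $T_\eps$, let $A$ indicate that $X\in\{\sy_0,\sy_1\}$, and let $B$ indicate that $X\in\{\sz_0,\sz_1\}$. Write $p_{\sy}=P(A=1)$, $p_{\sz}=P(B=1)$ and $p_{\idle}=P(X=\idle)$. We use the convention $0/0=0$. The first step shows that $\delta_1$ and $\delta_2$ are non-negative, with an explicit margin.

\begin{lemma}
\label{lem:delta}
For every input distribution $\pi$,
\begin{equation}
\delta_1(\pi)\ \ge\ \frac{1-2\eps}2\,p_{\sz}(1-p_{\sz})+\frac{2\eps^2p_{\idle}^2}{p_{\idle}+p_{\sy}} .
\label{eq:deltabound}
\end{equation}
The same bound holds for $\delta_2(\pi)$ with $p_{\sy}$ and $p_{\sz}$ exchanged.
\end{lemma}

\begin{proof}
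By symmetry it is enough to treat $\delta_1$. If $p_{\sz}=1$, then $\delta_1(\pi)=I(X;Z)\ge0$ and there is nothing more to prove. Otherwise put $q=1-p_{\sz}=p_{\idle}+p_{\sy}$ and $r=p_{\sy}/q$. For $t\in[0,1]$, let $f_t:=h_2(tq)-q\,h_2(t)$. This is the mutual information across a Z-channel whose input equals $1$ with probability $q$, and whose output equals $1$ with probability $t$ on input $1$ and never on input $0$.

Let $E$ indicate that $Y=\er$. Then
\[
I(X;Y|E)=H(Y|E)-H(Y|X,E)\le(1-\eps p_{\sy})\log2-(1-p_{\sy})\log2=h\,p_{\sy}.
\]
Next, $I(X;E)=I(B;E)+I(X;E|B)$. Mutual information is convex in the channel, $f_0=0$ and $\eps r\le\frac12$, so
\[
I(B;E)=f_{\eps r}\le2\eps f_{1/2}.
\]
If $B=1$, then $E=0$. Given $B=0$, we expand the mutual information around the reference distribution $\mathrm{Bern}(\eps)$ and apply Pinsker's inequality:
\[
I(X;E|B=0)=(1-r)\kappa-D\bigl(\mathrm{Bern}(\eps r)\|\mathrm{Bern}(\eps)\bigr)\le(1-r)\kappa-2\eps^2(1-r)^2 .
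\]
Since $q(1-r)=p_{\idle}$, these three estimates give
\begin{equation}
I(X;Y)\le h\,p_{\sy}+\kappa\,p_{\idle}+2\eps f_{1/2}-\frac{2\eps^2p_{\idle}^2}q .
\label{eq:IY}
\end{equation}

We claim that $I(X;Z)\ge f_{1/2}$. By concavity in the input distribution, it suffices to check this when all of the mass $p_{\sz}$ lies on one input $\sz_i$. In that case the event $\{Z=1-i\}$ has probability $\frac12$ given $B=0$ and probability $0$ given $B=1$. The claim follows by data processing.

Since $\E_\pi a(X)=h\,p_{\sy}+\kappa\,p_{\idle}$, the claim and \eqref{eq:IY} give $\delta_1(\pi)\ge(1-2\eps)f_{1/2}+2\eps^2p_{\idle}^2/q$. Finally, Pinsker's inequality gives
\[
f_{1/2}\ge2q\Bigl(\frac{1-q}2\Bigr)^2+2(1-q)\Bigl(\frac q2\Bigr)^2=\frac{q(1-q)}2 ,
\]
which proves \eqref{eq:deltabound}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cert}]
It remains to verify \eqref{eq:cert}. Fix $(U,V)\to X\to(Y,Z)$, and let $p_{\sy},p_{\sz},p_{\idle}$ refer to the marginal of $X$. Put $\delta:=\delta_1(X|V)+\delta_2(X|U)$. We must show that $\delta+I(U;V|Y)\ge p_{\idle}/160$.

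Let $\hat A$ be a maximum a posteriori estimate of $A$ from $U$, and let $\hat B$ be one of $B$ from $V$. Put $\eta:=P(\hat A\ne A)+P(\hat B\ne B)$. Apply Lemma~\ref{lem:delta} to the conditional distributions of $X$. Since $t(1-t)\ge\frac12\min\{t,1-t\}$, the first term of \eqref{eq:deltabound} gives
\begin{equation}
\delta\ge\frac{1-2\eps}4\,\eta\ge\frac3{40}\,\eta .
\label{eq:eta}
\end{equation}
Since $(t,t')\mapsto t^2/t'$ is convex, the second term gives
\begin{equation}
\delta\ge\frac{2\eps^2p_{\idle}^2}{p_{\idle}+\min\{p_{\sy},p_{\sz}\}} .
\label{eq:idle}
\end{equation}

If $\min\{p_{\sy},p_{\sz}\}\le p_{\idle}$, then \eqref{eq:idle} yields $\delta\ge\eps^2p_{\idle}\ge p_{\idle}/9$, which is enough.

Suppose instead that both $p_{\sy}$ and $p_{\sz}$ exceed $p_{\idle}$. The larger of the two is then at least $\frac13$, so
\begin{equation}
p_{\sy}p_{\sz}\ge p_{\idle}/3 .
\label{eq:prod}
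\end{equation}
Let $\widetilde P:=P_YP_{U|Y}P_{V|Y}$, and let $\mathcal F$ be the event $\{\hat A=\hat B=1\}$. The variational lower bound on relative entropy, with test function $-\mathbf 1_{\mathcal F}$, gives
\begin{equation}
I(U;V|Y)=D(P_{UVY}\|\widetilde P)\ge-P(\mathcal F)-\log\bigl(1-(1-e^{-1})\widetilde P(\mathcal F)\bigr)\ge\tfrac12\widetilde P(\mathcal F)-P(\mathcal F).
\label{eq:dv}
\end{equation}
No input addresses both receivers, so
\[
P(\mathcal F)\le P(\hat A=1,A=0)+P(\hat B=1,B=0).
\]
On the other hand,
\begin{align*}
\widetilde P(\mathcal F)&=\E\bigl[P(\hat A=1|Y)P(\hat B=1|Y)\bigr]\\
&\ge\E\bigl[P(A=1|Y)P(B=1|Y)\bigr]-P(\hat A=0,A=1)-P(\hat B=0,B=1).
\end{align*}
For $i\in\{0,1\}$ we have $0<P(Y=i)\le1-\eps$, and hence
\[
\E\bigl[P(A=1|Y)P(B=1|Y)\bigr]=\sum_{i\in\{0,1\}}\frac{(1-\eps)P(X=\sy_i)\cdot p_{\sz}/2}{P(Y=i)}\ge\frac{p_{\sy}p_{\sz}}2 .
\]
The four error probabilities above add up to $\eta$. Substituting into \eqref{eq:dv} and using \eqref{eq:prod}, we obtain
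\[
I(U;V|Y)+\eta\ \ge\ \frac{p_{\sy}p_{\sz}}4\ \ge\ \frac{p_{\idle}}{12}.
\]
Together with \eqref{eq:eta}, this gives
\[
\delta+I(U;V|Y)\ \ge\ \frac3{40}\bigl(\eta+I(U;V|Y)\bigr)\ \ge\ \frac{p_{\idle}}{160}.\qedhere
\]
\end{proof}

\end{document}
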